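\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\PP}{\mathbb P}

\title{Separating edges by linearly many prescribed trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for any sequence of trees $T_1,T_2,\ldots$ in which $T_k$ has $k$ edges, the edges of every $n$-vertex graph can be strongly separated by $O(n)$ copies of trees from the sequence. More generally, we characterise the classes of forests that give separating systems of linear size, and for every class of trees we determine the worst-case size up to an absolute constant factor. This answers, for forests, a question of Kontogeorgiou, Pavez-Sign\'e, Stein, Taruni and Trujillo-Negrete.
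\end{abstract}

\section{Introduction}

Let $\mathcal F$ be a family of subsets of a set $X$. It \emph{separates $x$ from $y$} if one of its members contains $x$ and omits $y$, and it \emph{strongly separates} $X$ if this holds for every ordered pair of distinct elements. Separating families go back to R\'enyi~\cite{renyi}. In this paper $X$ is the edge set of a graph $G$. Given a class of graphs $\Sigma$, a \emph{separating $\Sigma$-system} of $G$ is a family of subgraphs, each isomorphic to a member of $\Sigma$, that strongly separates $E(G)$. If $G$ has at least two edges, such a family is in particular a \emph{$\Sigma$-cover}: every edge lies in one of its members.

The most studied class is that of paths. Falgas-Ravry, Kittipassorn, Kor\'andi, Letzter and Narayanan~\cite{falgas} conjectured that $O(n)$ paths suffice in every $n$-vertex graph for a weaker form of separation, and Balogh, Csaba, Martin and Pluh\'ar~\cite{balogh} conjectured the same for strong separation. After Letzter~\cite{letzter} obtained $O(n\log^\star n)$, both conjectures were proved by Bonamy, Botler, Dross, Naia and Skokan~\cite{bonamy}. Their bound $19n$ has since been lowered to $10n$ by Liu, Xu and Yang~\cite{liu} and to $7.75n$ by Cranston, Noyman and Yu~\cite{cranston}.

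Botler and Naia~\cite{botler} found linear bounds for single edges together with the subdivisions of $K_3$, or of $K_4$. Kontogeorgiou, Pavez-Sign\'e, Stein, Taruni and Trujillo-Negrete~\cite{source} did so for the subdivisions of any fixed graph, and they raised the general problem.

\begin{question}[\cite{source}]\label{q:main}
Which classes $\Sigma$ give every $n$-vertex graph a separating $\Sigma$-system of size $O(n)$?
\end{question}

The proofs of the results above rely on the freedom to replace an edge by a path of any length. Question~\ref{q:main} also allows classes with no such freedom, for instance a class with one arbitrary tree of each size. Forests are a basic case, as they are exactly the graphs that occur in every graph of sufficiently large average degree.

We answer Question~\ref{q:main} for all classes of forests. Throughout, forests have no isolated vertices. Let $s_\Sigma(k)$ be the largest number of edges, not exceeding $k$, of a member of $\Sigma$, and put
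\[
r_\Sigma(n)=\max_{1\le k<n}\frac{k}{s_\Sigma(k)},
\]
with $r_\Sigma(n)=\infty$ if $K_2\notin\Sigma$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every class of forests $\Sigma$ containing $K_2$, every graph on $n\ge2$ vertices has a separating $\Sigma$-system of size at most $C\,r_\Sigma(n)\,n$.
\end{theorem}

Thus the answer depends only on the sizes of the forests, and not on their shapes.

\begin{corollary}\label{cor:char}
For a class of forests $\Sigma$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Every $n$-vertex graph has a separating $\Sigma$-system of size $O(n)$.
\item Every $n$-vertex graph has a $\Sigma$-cover of size $O(n)$.
\item There is a constant $r$ such that, for every integer $k\ge1$, some member of $\Sigma$ has between $k/r$ and $k$ edges.
\end{enumerate}
\end{corollary}

For trees, Theorem~\ref{thm:main} is also sharp when the answer is superlinear.

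\begin{corollary}\label{cor:trees}
Let $\Sigma$ be a class of trees containing $K_2$, and let $n\ge4$. The maximum, over all $n$-vertex graphs, of the least size of a separating $\Sigma$-system is $\Theta(r_\Sigma(n)\,n)$, with absolute implicit constants. The same holds for $\Sigma$-covers.
\end{corollary}

Even the statement about covers appears to be new. For paths it follows from Lov\'asz's decomposition theorem~\cite{lovasz}. Alon, Caro and Yuster~\cite{acy} found efficient covers by any given $h$-vertex tree when the minimum degree is at least of order $h^{10}$, whereas a linear bound requires trees whose size is proportional to the degree. Under condition (iii), greedily removing large forests halves the number of edges in $O(n)$ steps, and so gives a cover of size $O(n\log n)$. The logarithm arises because the same vertices are paid for at every density. The same loss occurs in the greedy approach to the Erd\H{o}s--Gallai cycle decomposition conjecture, which was settled only recently~\cite{kim,openai}. Our constant $C$ is large, and we do not improve the known bounds for paths.

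The proof gives each vertex one subgraph of large minimum degree to pay for. Forests are embedded at random in these subgraphs, and they pick up the remaining edges, from all densities, with their leaves or their bare paths. The main tool, Lemma~\ref{lem:sample}, makes a tree-indexed Markov chain self-avoiding while preserving all its edge marginals up to a factor of two. It passes a random pool of unused vertices down the tree, an idea modelled on the use of prefixes of vertex orderings in the proof of the Erd\H{o}s--S\'os conjecture~\cite{astra} (see also~\cite{mv,rs}). We also use colour-coding~\cite{ayz}, and we borrow from~\cite{source} the device of repeating a construction on disjoint auxiliary subgraphs so that auxiliary edges do not obstruct separation.

In the last section we show that (i) and (ii) are not equivalent for general classes of graphs.

\section{Proofs}

We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$. From now on all implicit constants are absolute, and $t_0$ is a sufficiently large absolute constant. An \emph{$F$-family} is a family of subgraphs of $G$, each of which is a copy of $F$ or a single edge. An \emph{$\alpha$-random} subset contains each element independently with probability $\alpha$. A \emph{Poisson sample} from a measure $\mu$ on a finite set takes each element $\omega$, independently, a Poisson number of times with mean $\mu(\omega)$.

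\subsection{Proof of Theorem~\ref{thm:main}}

Let $F$ be a forest with $t\ge t_0$ edges. Choose one vertex in each component and join the chosen vertices by a path. This gives a tree $T=T(F)$ with at most $2t$ vertices. Every edge at a leaf of $T$ belongs to $F$, so $T$ has at most $t$ leaves. We always obtain a copy of $F$ by embedding $T$ and forgetting the added edges.

Let $\Delta_s$ be the number of leaves of $T$ adjacent to the vertex $s$. A \emph{slot} is a path of length four in $F$ whose internal vertices have degree two in $T$. We call $F$
\begin{itemize}[nosep]
\item \emph{leafy} if $T$ has an independent set $I$ with $\sum_{s\in I}\Delta_s\ge t/400$ and $1\le\Delta_s\le t^{0.9}$ for all $s\in I$;
\item \emph{starry} if $T$ has an independent set $I$ with $\sum_{s\in I}\Delta_s\ge t/400$ and $\Delta_s>t^{0.9}$ for all $s\in I$;
\item \emph{stringy} if it has at least $t/5$ pairwise edge-disjoint slots.
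\end{itemize}
At least one of these holds. If $T$ has at least $t/100$ leaves, divide their neighbours $s$ into four classes, according to the bipartition of $T$ and to whether $\Delta_s>t^{0.9}$. One class can serve as $I$. Otherwise, $T$ decomposes into fewer than $t/50$ paths with internal vertices of degree two. Also, fewer than $t/100$ edges were added to $F$, since each component of $F$ contains a leaf of $T$. Cutting up these paths gives at least $(t-3t/50)/4-t/100\ge t/5$ slots.

It is convenient to split vertices of large degree.

\begin{definition}
A \emph{$k$-frame} in $G$ is a graph $B$ with a map $\nu\colon V(B)\to V(G)$ that sends distinct edges of $B$ to distinct edges of $G$, and with numbers $k_x\ge k$, constant on each component, such that $k_x\le\deg_B(x)<2k_x$ for all $x\in V(B)$. The vertices of $B$ are \emph{stations}, and $\nu(x)$ is the \emph{name} of $x$. An edge of $G$ is \emph{free} if it is not the image of an edge of $B$.

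When $4\mid k$, a \emph{group} $a$ consists of a name $\nu(a)\in V(G)$ and $k/4$ stations whose names are distinct neighbours of $\nu(a)$ in $G$. The corresponding $k/4$ edges at $\nu(a)$ are the \emph{links} of $a$. A \emph{site} is a station or a group.
\end{definition}

Note that the neighbours of a station have distinct names. Our first lemma picks up edges with leaves.

\begin{lemma}\label{lem:leaves}
Let $F$ be a leafy or starry forest with $t\ge t_0$ edges, let $B$ be a $k$-frame with $k\ge10^7t$, and let $\Lambda\ge1$. Consider either of the following settings.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\mathcal A$ is the set of stations, and $N=|B|$.
\item $F$ is starry, $\mathcal A$ is a set of groups, every edge of $G$ is a link of at most two of them, every station belongs to at most $16k$ of them, and
\[
N=|\mathcal A|+\sum_{x\in V(B)}\left(k/k_x+t^{-0.1}\right).
\]
\end{enumerate}
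Let $P_a$, $a\in\mathcal A$, be pairwise disjoint sets, where $P_a$ consists of at most $\Lambda t$ edges incident with $\nu(a)$. Then there is an $F$-family of size $O(\Lambda N)$ that separates each $e\in P_a$ from every free edge not incident with $\nu(a)$. In setting \textup{(a)}, if $F$ is leafy, the family can be chosen to separate $e$ from every free edge other than $e$.
\end{lemma}

The second lemma picks up edges with slots. A \emph{track system} is a set of pairwise edge-disjoint paths of length two in $G$, called \emph{tracks}, together with one station named $u$, the \emph{home} of $u$, for each vertex $u$ that is an endpoint of a track. The system is \emph{$\rho$-sparse} if
\begin{enumerate}[label=(S\arabic*),nosep]
\item every vertex is an endpoint of at most $\rho t$ tracks, and
\item for every station $x$ and vertex $v$, at most $\rho k_x$ neighbours of $x$ are homes of endpoints of tracks with middle vertex $v$.
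\end{enumerate}
Condition (S2) is automatic when $\rho=2$.

\begin{lemma}\label{lem:tracks}
Let $F$ be a stringy forest with $t\ge t_0$ edges, let $B$ be a $k$-frame with $k\ge10^7t$, and let $t^{-1/2}\le\rho\le2$. For every $\rho$-sparse track system there is an $F$-family of size $O(\rho|B|)$ that separates each edge of each track from every free edge outside that track.
\end{lemma}

We prove these lemmas in Sections~\ref{sec:leaves} and~\ref{sec:tracks}, and first deduce the theorem from them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=r_\Sigma(n)$, and let $D_0$ be the least power of two that is at least $10^9t_0r$. We may assume that $n\ge D_0$, since otherwise single edges suffice. A \emph{scale} is a power of two $D$ with $D_0\le D<2n$. For each scale choose $F_D\in\Sigma$ with $t_D$ edges, where
\begin{equation}\label{eq:size}
\frac{t_0D}{D_0}\le\frac{D}{2\cdot10^8r}\le t_D\le\frac{D}{10^8}.
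\end{equation}
Give $D$ exactly one of the labels leafy, starry and stringy, choosing one that applies to $F_D$.

\medskip\noindent\textbf{Partitioning the edges.}
We go through the scales in decreasing order. At the start of stage $D$, the remaining edges are oriented with all outdegrees at most $D$, and some vertices have a \emph{rank}, which is a scale larger than $D$. Initially the orientation is arbitrary and no vertex is ranked.

For a ranked vertex $u$, let $\sigma(u)$ be the largest non-starry scale not exceeding its rank, or $0$ if there is none. At stage $D$, an arc with ranked tail $u$ is \emph{starry} if $\sigma(u)<D$. In that case every scale from $D$ up to the rank of $u$ is starry. Otherwise, the arc is \emph{leafy} or \emph{stringy} according to the label of $\sigma(u)$. Stage $D$ has five steps.
\begin{enumerate}
\item Remove all leafy arcs.
\item For each vertex $v$ entered by at least $D/32$ starry arcs, remove all these arcs.
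\item For each $v$, remove triples of stringy arcs entering $v$ whose tails have equal values of $\sigma$, for as long as possible. These triples are \emph{pure}. Then remove triples of stringy arcs entering $v$ whose tails have $\sigma\ge D^3$, for as long as possible. These are \emph{mixed}.
\item Reverse all remaining arcs with a ranked tail.
\item Repeatedly delete a vertex of total degree less than $D/2$, orienting its current edges away from it. The deleted edges go to the next stage. Let $H_D$ be the graph that is left, possibly empty, and let $S_D$ be its set of unranked vertices. Give these vertices rank $D$.
\end{enumerate}
After the last stage at most $D_0n=O(rn)$ edges remain, and we take them as single edges. Below, \emph{removed} always refers to Steps 1--3. For every $K$,
\begin{equation}\label{eq:out}
\text{each vertex is the tail of fewer than $2K$ arcs removed at stages $D\le K$.}
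\end{equation}

Step 4 reverses at most $D/32+4\log_2D+2\le D/16$ of the arcs entering any vertex. After this step, ranked vertices have outdegree at most $D/16$ and the others at most $D+D/16$. Hence $D|H_D|/4\le e(H_D)\le D|S_D|+D|H_D|/16$, which gives
\[
e(H_D)\le\tfrac43D|S_D|\qquad\text{and}\qquad |H_D|=O(|S_D|).
\]
The graphs $H_D$ are edge-disjoint, and $\sum_D|S_D|\le n$.

Colour the edges of each $H_D$ red and blue so that every vertex has at least a quarter of its edges in each colour. For example, join the vertices of odd degree to a new vertex and alternate colours along Euler tours. We shall separate each edge $e$ from all non-red edges other than $e$, using $O(rn)$ members of $\Sigma$. Repeating this with the colours exchanged proves the theorem.

Split the vertices of the red subgraph of $H_D$ into stations with degrees in $[D/8,D/4)$. This gives a frame $B_D$ with $k_x=D/8$ and $|B_D|=O(|S_D|)$, in which each $v\in V(H_D)$ names at least $\deg_{H_D}(v)/D$ stations. For $u\in S_D$, fix a station of $B_D$ named $u$ as its home. By~\eqref{eq:size}, any disjoint union of frames $B_D$ with $D\ge K$ is a $(K/8)$-frame to which the lemmas apply with $F=F_K$. All non-red edges are free for such a frame.

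We make two observations. First, applying Lemma~\ref{lem:leaves} to an edge $e$ once at each of its ends separates it from all other non-red edges, because no other edge contains both ends of $e$. Second, a collection of disjoint triples of arcs, each triple having a common head, gives three track systems: each system takes a different pair from each triple. Applying Lemma~\ref{lem:tracks} to all three separates each arc $e$ from every other non-red edge $f$, because one of the two tracks containing $e$ avoids $f$. If each vertex is the tail of $O(K)$ of these arcs, each of the three systems splits greedily into $O(K/t_K)=O(r)$ systems that are $2$-sparse for $t=t_K$.

\medskip\noindent\textbf{Edges of $H_D$.}
Use $F_D$, the frame $B_D$, and the orientation after Step 4. If $D$ is leafy or starry, distribute the arcs among the stations of their tails, at most $D$ to a station, and apply Lemma~\ref{lem:leaves}(a). Then do the same with the heads. If $D$ is stringy, divide the arcs entering each vertex into triples and at most two single edges, and use the second observation with arbitrary homes in $B_D$. In each case the cost is $O(r|S_D|)$.

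\medskip\noindent\textbf{Leafy arcs.}
All vertices of $S_D$ have the same value $K$ of $\sigma$, and their leafy arcs were removed at stages at most $K$. Assign each such arc to the home of its tail. By~\eqref{eq:out}, Lemma~\ref{lem:leaves}(a) with $F_K$ and $B_D$ handles them at cost $O(r|S_D|)$.

\medskip\noindent\textbf{Pure triples.}
The pure triples whose tails have $\sigma=K$ were removed at stages at most $K$. Use the second observation with $F_K$ and the union of those $B_D$ for which $\sigma=K$ on $S_D$. Each $B_D$ is used for only one $K$, so the total cost is $O(rn)$.

\medskip\noindent\textbf{Mixed triples.}
Suppose that stage $D$ produces mixed triples, and let $K$ be the least stringy scale with $K\ge D^3$. All tails in these triples have rank at least $K$. Use $F_K$ and the frame $\bigcup_{D'\ge K}B_{D'}$. By~\eqref{eq:size} we have $t_K\ge D^2$. Each vertex is the tail of at most $D$ of the arcs in question, and at most two of them go from a given $S_{D'}$ to a given vertex. The three track systems are therefore $t_K^{-1/2}$-sparse, and Lemma~\ref{lem:tracks} handles them at cost $O(n/D)$. The sum over all stages is $O(n)$.

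\medskip\noindent\textbf{Starry arcs.}
Here we consider only the starry arcs that were removed. Their tails have starry ranks. By~\eqref{eq:out}, Lemma~\ref{lem:leaves}(a) with $F_D$ and $B_D$ treats those leaving $S_D$ at their tails, at cost $O(r|S_D|)$. It remains to treat them at their heads.

Let $v$ be the head of a starry arc. For each scale $K$, divide the starry arcs from $S_K$ to $v$ into sets of size $K/32$, leaving fewer than $K/32$ over. Each set defines a group $a$ \emph{of scale $K$}, named $v$, whose stations are the homes of the tails. Let $P_a$ be that set of arcs. A vertex of $S_K$ is the tail of fewer than $K$ removed arcs, so in total we form at most $32|S_K|$ groups of scale $K$ in this way.

Let $K(v)$ be the largest starry scale $K$ such that at least $K/32$ starry arcs enter $v$ from vertices of rank at least $K$. Every stage at which Step 2 removed arcs entering $v$ has this property. So $K(v)$ exists, and all starry arcs entering $v$ were removed at stages at most $K(v)$. Form one \emph{extra} group $a$ of scale $K(v)$, named $v$, whose links are $K(v)/32$ starry arcs from vertices of rank at least $K(v)$. Let $P_a$ consist of all the arcs left over at $v$.

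We claim that $|P_a|\le K(v)/8$. Ranks at most $K(v)$ contribute at most $K(v)/16$ arcs. If some starry arc enters $v$ from a larger rank, then $2K(v)$ lies between its stage and the rank of its tail, and so is a starry scale. By the maximality of $K(v)$, there are then fewer than $K(v)/16$ such arcs. This proves the claim.

Let $\mathcal A_K$ be the set of all groups of scale $K$. Each edge is a link of at most two of them. The home of a vertex of rank $K$ therefore belongs to at most $2K$ of them. The home of a vertex of larger rank belongs only to extra groups, whose links were removed at stages at most $K$, so~\eqref{eq:out} gives the same bound. We may thus apply Lemma~\ref{lem:leaves}(b) with $F_K$, the frame $\bigcup_{D\ge K}B_D$, $k=K/8$ and $\Lambda=O(r)$. The total cost is
\[
O(r)\sum_K\Big(|\mathcal A_K|+\sum_{D\ge K}|S_D|\big(K/D+t_K^{-0.1}\big)\Big)=O(rn),
\]
since $\sum_K|\mathcal A_K|\le33n$ and $t_K\ge K/D_0$. Every edge of $G$ has now been treated.
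\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:char} and~\ref{cor:trees}]
Theorem~\ref{thm:main} shows that (iii) implies (i). Condition (i), applied to a path with two edges, forces $K_2\in\Sigma$, and so it implies (ii). A forest in $K_{k+1}$ has at most $k$ edges, so a $\Sigma$-cover of $K_{k+1}$ has at least $\binom{k+1}2/s_\Sigma(k)$ members. Hence (ii) implies (iii).

For $k<n$, the disjoint union of $\lfloor n/(k+1)\rfloor$ copies of $K_{k+1}$ has at least $nk/4$ edges, and every tree in it has at most $k$ edges. If $\Sigma$ consists of trees, this gives the lower bound $r_\Sigma(n)n/4$. The upper bound is Theorem~\ref{thm:main}.
\end{proof}

\subsection{Two probabilistic tools}

A \emph{chain} $\pi$ on a rooted tree with at least one edge consists of a finite set $\Omega_s$ of \emph{states} for each vertex $s$, and a measure $\pi_{ss'}$ on $\Omega_s\times\Omega_{s'}$ for each edge $ss'$. We require all edges at $s$ to induce the same marginal $\pi_s$ on $\Omega_s$. These measures then have a common total mass $\|\pi\|$.

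Some states have a name $\nu(x)\in V(G)$, and others may be nameless. Let $x\in\Omega_s$ have positive mass, and draw $x'$ with probability $\pi_{ss'}(x,x')/\pi_s(x)$. We call $x$ \emph{$k$-spread along $ss'$} if each vertex of $G$ is the name of $x'$ with probability at most $1/k$, and $x'$ never shares a name with $x$.

\begin{lemma}\label{lem:sample}
Let $\pi$ be a chain. For each edge $e$ of its tree, let $k_e$ be a positive integer and let $m_e\ge40$. Suppose that the $k_e$ take at most two values and that $\sum_em_e/k_e\le1/4$. Let $\beta_e$ be the $\pi_e$-mass of the pairs in which some state is not $k_e$-spread along $e$.

Then there is a measure $\mu$ of mass $\|\pi\|$ on a finite set of \emph{outcomes}, with the following properties. Each outcome is marked \emph{clean} or \emph{faulty}, and assigns a state $X_s\in\Omega_s$ to every vertex $s$ of some subtree containing the root. Moreover:
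\begin{enumerate}[label=\textup{(\roman*)}]
\item For every edge $ss'$ and all states $x,x'$,
\[
\tfrac12\pi_{ss'}(x,x')\le\mu(X_s=x,\ X_{s'}=x')\le\pi_{ss'}(x,x').
\]
\item No name occurs twice in a clean outcome, and the faulty outcomes have total mass at most $\sum_e\big(\beta_e+\|\pi\|\exp(-k_e/8)\big)$.
\item If $e$ joins $s'$ to its parent, $s$ lies outside the subtree rooted at $s'$, and $x'$ has a name, then $\mu(\text{clean},\ X_s=x,\ X_{s'}=x')\le2\pi_s(x)/m_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\|\pi\|=1$. Give each vertex $s$ its own set of $\max_ek_e$ new names, and split each nameless state of $\Omega_s$ evenly among them. Now every state has a name, and spread is preserved. Let $\mathcal N$ be the set of all names.

We use three standard facts. A distribution with all atoms at most $1/k$ is a mixture of uniform distributions on $k$-element sets. If $\PP(J=j)/\PP(J'=j)$ is nondecreasing in $j$, then $J$ stochastically dominates $J'$. If $J$ dominates $J'$, then a uniformly random subset of size $J$ can be \emph{thinned}, by deleting elements at random, to a uniformly random subset of size $J'$.

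Let $\alpha_s$ be the sum of $m_e/k_e$ over the edges of the subtree rooted at $s$. We work down from the root. Each vertex $s$ that we reach receives a state $X_s$ and a \emph{pool} $A_s\subseteq\mathcal N$, with the following invariant.
\begin{quote}
There is a number $\theta_s\le1$ such that $\PP(X_s=x)=\theta_s\pi_s(x)$ for all $x$. Given $X_s=x$, the pool $A_s$ is an $\alpha_s$-random subset of $\mathcal N\setminus\{\nu(x)\}$.
\end{quote}
At the root we sample these directly, with $\theta_s=1$. Having reached $s$, we divide $A_s$ among the children of $s$, assigning the names independently. We choose the probabilities so that the child $s'$, joined to $s$ by $e$, receives an $\alpha$-random set $A$, where $\alpha=\alpha_{s'}+m_e/k_e$. Write $x=X_s$, $k=k_e$ and $M=k\alpha\ge m_e$. The next two steps use only $x$, $A$ and fresh randomness.

\medskip\noindent\emph{Step 1: choosing the next state.}
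Suppose that $x$ is $k$-spread along $e$. Independently of $A$, choose a random $k$-set $Q\subseteq\mathcal N\setminus\{\nu(x)\}$ such that a uniform element of $Q$ has the distribution that $\pi$ prescribes, given $x$, for the name at $s'$. If $|A\cap Q|<M/2$, we stop, and neither $s'$ nor its descendants are reached. The probability $q_e$ of stopping does not depend on $x$ or $Q$, and $q_e\le\exp(-M/8)$ by Chernoff's bound.

Otherwise, choose $y$ uniformly from $A\cap Q$, and then choose $X_{s'}=x'$ according to $\pi$, given $x$ and the name $y$. By symmetry $y$ is uniform in $Q$. Hence
\begin{equation}\label{eq:marginal}
\PP(X_s=x,\ X_{s'}=x')=\theta_{s'}\pi_{ss'}(x,x'),\qquad\text{where }\theta_{s'}=(1-q_e)\theta_s.
\end{equation}

Condition on $x$, $Q$ and $x'$, and put $\alpha'=\alpha-2/k$. The set $A\setminus Q$ still has its original distribution and is independent of $A\cap Q$. The set $A\cap(Q\setminus\{y\})$ is uniform given its size $J$, and
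\[
\frac{\PP(J=j)}{\PP(\Bin(k-1,\alpha')=j)}\ \propto\ \mathbf 1_{\{j+1\ge M/2\}}\frac{\kappa^j}{j+1},
\qquad \kappa=\frac{\alpha(1-\alpha')}{\alpha'(1-\alpha)}\ge1+\frac2M.
\]
This ratio is nondecreasing. So we can thin $A\setminus\{y\}$ to a set $A'$ which, given $x$ and $x'$, is an $\alpha'$-random subset of $\mathcal N\setminus\{\nu(x),\nu(x')\}$.

If $x$ is not spread, mark the outcome faulty. Stop with the same probability $q_e$, and otherwise draw $x'$ according to $\pi$ given $x$, and draw $A'$ afresh with the distribution just described. Then~\eqref{eq:marginal} still holds.

\medskip\noindent\emph{Step 2: forgetting the previous state.}
Now condition only on $X_{s'}=x'$. By~\eqref{eq:marginal}, $x$ has the conditional distribution prescribed by $\pi$. If $x'$ is not $k$-spread along $e$, mark the outcome faulty and draw $A_{s'}$ afresh.

Otherwise, write the distribution of $\nu(x)$ as a mixture of uniform distributions on $k$-sets $Q'$ avoiding $\nu(x')$, and sample $Q'$ from its conditional distribution given $\nu(x)$. Given $x'$ and $Q'$, the name $\nu(x)$ is uniform in $Q'$. Thus $A'\cap Q'$ is a uniformly random subset of $Q'$ of size $\Bin(k-1,\alpha')$, and the rest of $A'$ is independent of it and $\alpha'$-random. With $\alpha''=\alpha'-1/k\le1/4$, we have
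\[
\frac{\PP(\Bin(k-1,\alpha')=j)}{\PP(\Bin(k,\alpha'')=j)}\ \propto\ (k-j)\,\kappa_1^{\,j},
\qquad \kappa_1\ge\frac{\alpha'}{\alpha''}\ge1+\frac4k.
\]
This is nondecreasing on $0\le j\le k/2$. Therefore $\Bin(k-1,\alpha')$ dominates $\Bin(k,\alpha'')$ conditioned to be at most $k/2$. By Hoeffding's inequality, $\PP(\Bin(k,\alpha'')>k/2)\le\exp(-k/8)$. So we can construct an $\alpha''$-random subset $A''$ of $\mathcal N\setminus\{\nu(x')\}$ such that $A''\subseteq A'$, except with probability at most $\exp(-k/8)$. If this inclusion fails, mark the outcome faulty. Finally, thin $A''$ to an $\alpha_{s'}$-random set $A_{s'}$. This restores the invariant.

\medskip
An outcome that is never marked faulty is clean. In a clean outcome, the names used below $s$ lie in $A_s$, which omits $\nu(X_s)$, and different branches below $s$ use disjoint parts of $A_s$. Together with the bounds above, this proves (ii).

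On a path from the root to a leaf, consider the edges with a given value of $k_e$. The $i$th of them from the bottom has $M\ge40i$. Hence $\theta_s\ge1-2\sum_{i\ge1}\exp(-5i)>1/2$ for every $s$, and (i) follows from~\eqref{eq:marginal}.

For (iii), we may generate $X_s$ before performing Step 1 on $e$. Unless that step stops or is faulty, it chooses a name uniformly from at least $m_e/2$ candidates.
\end{proof}

The second tool turns a random cover into a separating family.

\begin{lemma}\label{lem:repeat}
Let $F$ have $t$ edges, let $E$ be a set of $O(tN)$ edges of $G$, and let $Z_e\subseteq E(G)\setminus\{e\}$ for each $e\in E$. Suppose that a random $F$-family of expected size $O(N)$ has, for each $e\in E$, a designated member $F(e)$ containing $e$, and that $\PP(f\in F(e))\le2t^{-0.1}$ for all $f\in Z_e$. Then some $F$-family of size $O(N)$ separates each $e\in E$ from every edge of $Z_e$.
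\end{lemma}

\begin{proof}
Take $21$ independent copies of the random family. Given the first, the probability that some $f\in Z_e$ lies in all $21$ designated members for $e$ is at most $t(2t^{-0.1})^{20}=O(1/t)$. Whenever this happens, add $e$ as a single edge. The resulting family has expected size $O(N)$.
\end{proof}

We shall also use \emph{greedy completion}. Suppose that a subtree of $T(F)$ is embedded in $G$, and that every embedded vertex with an unembedded neighbour is placed at a site. Each site has more than $2t$ neighbours in $B$, or more than $2t$ stations if it is a group, and these have distinct names. So we can embed the remaining vertices one at a time, at stations. Every new edge comes from $B$ or is a link of a group that was already in use.

\subsection{Proof of Lemma~\ref{lem:leaves}}\label{sec:leaves}

By splitting each $P_a$ into $\lceil\Lambda\rceil$ parts, we may assume that $|P_a|\le t$. Let $I$ be the independent set showing that $F$ is leafy or starry, the latter in setting (b). Call its elements \emph{centres}, and put $\Delta=\max_{s\in I}\Delta_s$.

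Any $\Delta$ or fewer edges of $P_a$ lie in a common copy of $F$. Indeed, place a centre with $\Delta$ leaves at $a$, embed some of its leaves along these edges, and complete greedily. We call this a \emph{direct} copy. All its free edges are incident with $\nu(a)$. If $|I|=1$, then we are in the starry case with $\Delta\ge t/400$, and direct copies prove the lemma. So assume that $|I|\ge2$. Let $T^\circ$ be the minimal subtree of $T$ containing $I$, rooted arbitrarily. It contains no leaf of $T$.

\medskip\noindent\textbf{Embedding $T^\circ$.}
In setting (a) there are no groups, and we put $\eta_x=1$. In setting (b) we put $\eta_x=k/k_x+t^{-0.1}$. Let $b_x$ be $4/k$ times the number of groups containing the station $x$. Then $b_x\le64$, and $\sum_xb_x$ is the number of groups. Give each edge $xz$ of $B$ the weight
\[
(8b_x+8b_z+\eta_x)/k_x,
\]
which is symmetric in $x$ and $z$. The total weight is $O(N)$, and the weight at each station is $O(1)$.

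Choose a $\frac12$-random set $W\subseteq V(G)$. Let $w(xz)$ be the weight above if both names lie in $W$, and $0$ otherwise, and put $w(x)=\sum_zw(xz)$. Call a station $x$ \emph{good} if its name and the names of at least $k_x/4$ of its neighbours lie in $W$. Since $\eta_xk_x\ge k$, a good station satisfies
\begin{equation}\label{eq:good}
w(x)\ge2b_x+\eta_x/4\qquad\text{and}\qquad w(xz)/w(x)\le4100/k\quad\text{for all }z.
\end{equation}
For a group $a$ and a station $x$ in it, \emph{keep} the pair $(x,a)$ if $x$ is good and $\nu(a)\in W$, and give it weight $4/k$. A group is \emph{good} if at least a quarter of its pairs are kept. By Chernoff's bound, any given site has its name in $W$ without being good with probability $\exp(-\Omega(t))$. By~\eqref{eq:good}, the kept pairs at $x$ have total weight $(1-\gamma_x)w(x)$ for some $\gamma_x\in[1/2,1]$.

For each $W$ we define a chain on $T^\circ$. The states are the sites at a centre, and the stations elsewhere. On an edge containing no centre, the pair $(x,z)$ has mass $w(xz)$. On an edge from a non-centre to a centre, a pair of stations $(x,z)$ has mass $\gamma_xw(xz)$, and a kept pair $(x,a)$ has mass $4/k$. As $I$ is independent, this defines a chain, with marginal $w(x)$ at the non-centres.

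Put $k_e=1000t$ and $m_e=40$, except that in the starry case the edges at centres get $k_e=\lfloor t^{0.9}\rfloor$ and $m_e=t^{1/2}$. In that case $|I|\le t^{0.1}$, and there are at most $2|I|$ such edges because all leaves of $T^\circ$ are centres. Hence $\sum_em_e/k_e\le1/4$.

Every good site is $k_e$-spread along every edge $e$ on which it occurs. Indeed, from a good station, moves along $B$ give each name probability at most $8200/k$. Moves to groups occur only in setting (b), along edges at centres, and add at most $32t^{0.1}/k$. From a good group, each name has probability at most $16/k$.

Apply Lemma~\ref{lem:sample} and average over $W$. We obtain a measure $\mu$ of mass $O(N)$ on outcomes $(W,X)$, in which the faulty outcomes have mass at most $Nt^{-10}$. A good $a\in\mathcal A$ has chain mass at least $1/8$ at each centre $s$. For $y\ne\nu(a)$, the probability that $a$ is good and $y\notin W$ is at least $1/5$. Thus
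\[
\mu(X_s=a,\ y\notin W)\ge1/80.
\]
For all but $O(Nt^{-9})$ sites $a\in\mathcal A$, the faulty outcomes with $X_s=a$ have mass at most $1/160$ for every centre $s$. For the exceptional sites, take the edges of $P_a$ as single edges and disregard them from now on. Discard the faulty outcomes, multiply $\mu$ by $160\cdot400\cdot100$, and take a Poisson sample. We call its members \emph{skeletons}. Their expected number is $O(N)$.

\medskip\noindent\textbf{Attaching the leaves.}
An \emph{option} for an edge $e=\nu(a)y\in P_a$ is a pair consisting of a skeleton $(W,X)$ with $y\notin W$, and a leaf of $T$ adjacent to a centre $s$ with $X_s=a$. The number of options has mean at least $100t$. One skeleton supplies at most $\Delta$ of them, so the variance is at most $\Delta$ times the mean. Call $e$ \emph{stranded} if it has fewer than $50t$ options. By Chebyshev's inequality this has probability at most $\Delta/t$. We cover the stranded edges by direct copies, whose expected number is at most $2|\mathcal A|\le2N$.

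Now fix the sample. Retain exactly $50t$ options for each edge that is not stranded, and let each such edge choose one of them uniformly and independently. The choices of two edges \emph{conflict} if they are equal, or if they use the same skeleton and the edges have the same far end $y$. A choice conflicts with at most $t$ others in the first way, as $|P_a|\le t$. It conflicts with at most $t$ in the second way, as $T$ has at most $t$ leaves. For each conflicting pair, let a bad event say that both choices are made. The probabilities of the bad events involving a given edge sum to at most $50t\cdot2t/(50t)^2=1/25$.

We use the following form of the Lov\'asz Local Lemma~\cite{hss}. For events determined by independent variables, write $A\sim A'$ if they share a variable. Suppose that numbers $z_A\in(0,1)$ satisfy $\PP(A)\le z_A\prod_{A'\sim A,\,A'\ne A}(1-z_{A'})$ for all bad events $A$, where $A'$ also ranges over bad events. Then with positive probability no bad event occurs. Moreover, conditioning on this multiplies the probability of any event $E$ by at most $\prod_{A\sim E}(1-z_A)^{-1}$.

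Take $z_A=2\PP(A)$. For an event depending on two choices, the product of the relevant factors $1-z_A$ is at least $1-4/25>1/2$. So we may condition on there being no conflict, and this at most doubles the probability of any such event. In particular, two given edges choose the same skeleton with probability at most $2\Delta/(50t)$.

In each skeleton, embed the chosen leaves along the edges that chose them. Their far ends are distinct and lie outside $W$, while all names in the skeleton lie in $W$. Complete greedily. Each edge $e\in P_a$ now lies in a designated copy $F(e)$.

\medskip\noindent\textbf{Separation.}
Let $f\ne e$ be a free edge. In the leafy case there are no groups, so $f\in F(e)$ only if $e$ is stranded or $e$ and $f$ chose the same skeleton. This has probability at most $2\Delta/t\le2t^{-0.1}$.

In the starry case, suppose that $f$ is not incident with $\nu(a)$. If $f\in F(e)$, then $F(e)$ is not direct. So some skeleton has centres at both $a$ and a site $a'\ne a$ such that $f\in P_{a'}$ or $f$ is a link of $a'$. There are at most three such sites $a'$, and at most $t^{0.2}$ ordered pairs of centres. For each choice, Lemma~\ref{lem:sample}(iii), with $s'$ a deeper one of the two centres, shows that the expected number of such skeletons is $O(t^{-1/2})$. Hence $\PP(f\in F(e))=O(t^{-0.3})$.

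In both cases Lemma~\ref{lem:repeat} completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:tracks}}\label{sec:tracks}

We first find a fractional cover whose mass is proportional to $\rho$. This will allow us to round it in stages whose costs form a geometric series. In this section, each copy of $F$ comes with a set of pairwise vertex-disjoint tracks that it \emph{carries}. The copy contains these tracks, and all its free edges lie in them.

\begin{claim}\label{cl:frac}
Let $t^{-0.9}\le\rho\le2$. For every $\rho$-sparse track system there is a measure of mass $O(\rho|B|)$ on copies of $F$ such that all but at most $|B|/t$ tracks are carried with mass at least $2$.
\end{claim}

\begin{proof}
Fix $m\ge t/5$ edge-disjoint slots and make the following independent choices. Give each vertex of $G$ a uniform colour from $\{0,1,2\}$ and a uniform slot. \emph{Nominate} each track with probability $p=1/(4\rho t)$. The slot of a track is the slot of its middle vertex. A station has the colour of its name.

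A station $x$ is \emph{good} if it and at least $k_x/4$ of its neighbours have colour $0$. It is \emph{crowded} for a slot if more than $500k_x/t$ of its neighbours are homes of endpoints of nominated tracks with that slot. If an endpoint of a track has home $a$, its \emph{ports} are the good neighbours of $a$ that are not crowded for the slot of the track. A nominated track is \emph{usable} if
\begin{itemize}[nosep]
\item its endpoints have colour $1$ and its middle vertex has colour $2$;
\item no other nominated track shares an endpoint with it;
\item each endpoint, with home $a$ say, has at least $k_a/8$ ports.
\end{itemize}
Usable tracks with different slots are vertex-disjoint.

Fix a track, and condition on its nomination, on its slot, and on its vertices having the required colours. By (S1), the second condition holds with probability at least $1/2$. By (S1) and (S2), the expected number of neighbours of a station $x$ counted in the definition of crowding for this slot is at most
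\[
2+\rho k_xp+2k_x\cdot\rho t\cdot p/m\le3k_x/t.
\]
The three terms account for the track itself, the other tracks with the same middle vertex, and the remaining tracks. Applying Markov's inequality twice, a home $a$ has more than $k_a/8$ crowded neighbours with probability at most $48/500$. By Chernoff's bound, it has at least $k_a/4$ good neighbours with probability $1-\exp(-\Omega(t))$. Removing the conditioning, we see that each track is usable with probability at least $p/108$.

For fixed choices, we define a chain on $T$, rooted at a leaf. Let $w(xz)=1/k_x$ for edges $xz$ of $B$ with both ends of colour $0$, and let $w(xz)=0$ otherwise. Put $w(x)=\sum_zw(xz)$, so that $w(x)\ge1/4$ for good $x$. Every vertex of $T$ has the stations as states, and every edge outside the chosen slots has the measure $w$.

Consider a slot $s_0s_1s_2s_3s_4$. Each usable track with this slot, in each of its two directions, is an additional nameless state at $s_1$, $s_2$ and $s_3$. Such a directed track $P$ has mass $\phi=t/32000$. On $s_1s_2$ and $s_2s_3$, this mass lies on the pair $(P,P)$. On $s_0s_1$ it is divided equally among the pairs $(x,P)$ with $x$ a port of the first endpoint. On $s_4s_3$ we do the same with the last endpoint.

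Ports are not crowded, and a home serves at most one usable track. So the mass placed in this way on a station $x$ at $s_0$ is at most
\[
\frac{500k_x}{t}\cdot\frac{8\phi}{k_x}=\frac18,
\]
and it is zero unless $x$ is good. It is the same at $s_4$, since both directions are present. Write it as $(1-\gamma_x)w(x)$, with $\gamma_x\in[1/2,1]$. On $s_0s_1$ and on $s_4s_3$, give the pair of stations $(x,z)$ mass $\gamma_xw(xz)$. The resulting mass of $z$ at $s_1$ and at $s_3$ is $\gamma'_zw(z)$ for some $\gamma'_z\in[1/2,1]$. On $s_1s_2$ and on $s_3s_2$, give $(z,z')$ mass $\gamma'_zw(zz')$.

The marginals agree at every vertex, so this is a chain of mass at most $2|B|$. From a good station or a directed track, each name is reached with probability at most $8/k$. Apply Lemma~\ref{lem:sample} with $k_e=1000t$ and $m_e=40$, and average over the random choices. The faulty outcomes have mass at most $|B|t^{-10}$.

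Take a clean outcome, and discard the internal vertices of any slot that was only partly reached. In each slot that was completed through a directed track, embed $s_1s_2s_3$ along that track. These tracks are disjoint from one another and from the stations used, which have colour $0$. Greedy completion gives a copy of $F$ carrying them.

By Lemma~\ref{lem:sample}(i), applied to the edge of a slot farthest from the root, the outcomes that complete a slot through a given track have mass at least $p\phi/108=\Omega(1/\rho)$. An outcome uses at most $t$ tracks, so at most $|B|/t$ tracks lose more than half of this mass when the faulty outcomes are discarded. Multiplying the measure by a sufficiently large constant times $\rho$ proves the claim.
\end{proof}

\begin{claim}\label{cl:thin}
Let $L$ be a $\rho$-sparse track system, where $\rho\le2$. Let $L'$ be a random subset that contains each track with probability at most $q$, where $q\rho\ge t^{-0.9}$. Suppose that, for each vertex, the tracks through it belong to $L'$ independently. Then $L'$ can be made $2q\rho$-sparse by deleting an expected number of at most $|B|/t$ tracks.
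\end{claim}

\begin{proof}
By Chernoff's bound, (S1) with parameter $2q\rho$ fails at a given endpoint with probability at most $\exp(-t^{0.1}/3)$. In that case delete the at most $2t$ tracks ending there. There are at most $|B|$ endpoints.

For a station $x$ and a vertex $v$, the quantity in (S2) is a sum of independent terms in $[0,2]$, with mean at most $q\rho k_x$. Since $q\rho k_x\ge k_x^{0.1}$, it exceeds $2q\rho k_x$ with probability at most $\exp(-k_x^{0.1}/6)$. At most $4k_xt$ tracks have an endpoint whose home is adjacent to $x$, so at most that many vertices $v$ are relevant. If (S2) fails for any of them, delete all these tracks. As $k_x\ge t\ge t_0$, the expected number of deletions is at most $1/t$ per station.
\end{proof}

\begin{claim}\label{cl:cover}
Let $t^{-0.7}\le\rho\le2$. The edges of a $\rho$-sparse track system $L$ can be covered by an $F$-family of size $O(\rho|B|)$ in which all free edges lie in tracks of $L$.
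\end{claim}

\begin{proof}
We proceed in rounds. At the start of round $i\ge0$, the uncovered tracks form a $\rho_i$-sparse system, where $\rho_i=2^{-i}\rho$. Apply Claim~\ref{cl:frac} to it, and cover the exceptional tracks by single edges.

If $\rho_i\ge t^{-0.8}$, take a Poisson sample from the measure. Each other track is carried by no sampled copy with probability at most $\exp(-2)<1/4$. Two tracks through a common vertex are never carried by the same copy, so for the tracks through any one vertex these events are mutually independent. Apply Claim~\ref{cl:thin} with $q=1/4$, and cover the deleted tracks by single edges. What remains is $\rho_{i+1}$-sparse, and the round has expected cost $O(\rho_i|B|)$.

In the first round with $\rho_i<t^{-0.8}$, multiply the measure by $\log t$ before sampling. Each track is now missed with probability at most $t^{-2}$, and we finish with single edges. The total expected cost is $O\big((\sum_i\rho_i+t^{-0.8}\log t)|B|\big)=O(\rho|B|)$.
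\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tracks}]
Divide the tracks independently and uniformly into $\lceil t^{0.1}\rceil$ classes, and put $q=1/\lceil t^{0.1}\rceil$. By Claim~\ref{cl:thin}, every class becomes $2q\rho$-sparse after an expected total of $O(t^{-0.9}|B|)$ deletions. Cover the deleted tracks by single edges, and cover each class using Claim~\ref{cl:cover}. The resulting family has expected size $O(\rho|B|)$.

For an edge $e$ of a track $P$, let $F(e)$ be a member that covers it in this construction. A free edge $f$ outside $P$ lies in at most one track, and it can belong to $F(e)$ only if that track is in the same class as $P$. This has probability at most $q\le t^{-0.1}$. The tracks have $O(t\rho|B|)$ edges in total, so Lemma~\ref{lem:repeat} applies with $N=\rho|B|$.
\end{proof}

\section{Other separating systems}

\subsection{General classes}

Corollary~\ref{cor:char} suggests that the answer to Question~\ref{q:main} might simply be the classes that give covers of linear size. This is false.

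\begin{proposition}
There is a class $\Sigma$ such that every $n$-vertex graph has a $\Sigma$-cover of size at most $2n+1$, but for infinitely many $n$ there is an $n$-vertex graph all of whose separating $\Sigma$-systems have size $\Omega(n\log\log n)$.
\end{proposition}

\begin{proof}
Let $G_q$ be the graph on $[q]^q$ in which two vertices are adjacent if they differ in exactly one coordinate. It has $n=q^q$ vertices. Its edges are partitioned into $n$ cliques of order $q$, called \emph{lines}, and each vertex lies in $q$ lines. Choose integers $q_1\ge3$ and $q_{i+1}>q_i^{q_i}+1$. Let $\Sigma$ consist of all graphs without isolated vertices, except those that, for some $i$, embed in $G_{q_i}$ and have more than $q_i$ vertices.

For the covering bound it suffices to consider a graph $G\notin\Sigma$ without isolated vertices. Then $G\subseteq G_q$ and $|G|>q$ for some $q=q_i$. The intersections of $V(G)$ with the lines have total size $q|G|$, and each has size at most $q$. They can therefore be packed greedily into at most $2|G|+1$ sets of at most $q$ vertices each. The edges induced by these sets cover $G$. To each of these edge sets, add further edges of $G$ until it spans $q-1$ or $q$ vertices. The resulting graphs belong to $\Sigma$.

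Now let $\mathcal F$ be a separating $\Sigma$-system of $G_q$, where $q=q_i$. Each $F\in\mathcal F$ has at most $q$ vertices. For a line $\ell$, put $x_\ell=|V(F)\cap\ell|$, and let $p_{F,\ell}\le(x_\ell/q)^2$ be the proportion of the edges of $\ell$ that lie in $F$. If $Z$ is uniform on $V(F)$, the entropy inequality $\sum_jH\big(Z_j\mid (Z_l)_{l\ne j}\big)\le H(Z)$ gives $\sum_\ell x_\ell\log x_\ell\le q\log q$.

The binary entropy function satisfies $h(p)=O(p^{3/4})$, and $\sqrt{x/q}=O(\log x/\log q)$ for $2\le x\le q$. Hence
\[
\sum_\ell h(p_{F,\ell})=O\Big(\sum_{\ell:\,x_\ell\ge2}(x_\ell/q)^{3/2}\Big)=O\Big(\sum_\ell\frac{x_\ell\log x_\ell}{q\log q}\Big)=O(1).
\]
On the other hand, a uniformly random edge of $\ell$ is determined by the set of members of $\mathcal F$ that contain it. So $\sum_{F\in\mathcal F}h(p_{F,\ell})\ge\log\binom q2$ for each of the $n$ lines. It follows that $|\mathcal F|=\Omega(n\log q)=\Omega(n\log\log n)$.
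\end{proof}

\subsection{Decompositions}

Our copies share edges of the frames, so the proof does not give edge-disjoint covers. For paths, Lov\'asz's theorem~\cite{lovasz} gives an edge-disjoint cover of linear size, and for stars one exists trivially. We do not know whether this extends to arbitrary trees.

\begin{question}
Is there an absolute constant $C$ such that, for every sequence of trees $T_1,T_2,\ldots$ with $e(T_k)=k$, the edges of every $n$-vertex graph can be partitioned into at most $Cn$ copies of trees from the sequence?
\end{question}

\end{document}
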